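\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The Schur--Horn theorem for unitary orbits in type ${\rm II}$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a countably decomposable type ${\rm II}$ factor with trace $\tau$, let $\A$ be a masa on which $\tau$ is semifinite, and let $\E$ be the trace preserving conditional expectation onto $\A$. For arbitrary self-adjoint $S\in\M$ and $D\in\A$, we determine when $\E(USU^*)=D$ for a unitary $U\in\M$. No closure is taken, and no compactness or integrability is assumed. The answer is a majorization condition on the spectral distributions, which we reduce to explicit inequalities, together with conjugacy of $S$ and $D$ over the set where majorization is an equality. Whenever a solution exists, there is one with $E_nUSU^*E_n=DE_n$ for a sequence of projections $E_n\in\A$ with sum $I$. For scalar $D$ this yields the theorem of Cao, Fang and Yao on strong sums of projections. We also characterize strong sums of projections with prescribed weights.
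\end{abstract}

\maketitle

\section{Introduction}

Which operators can occur as the diagonal of a given self-adjoint operator? For matrices, Schur~\cite{Sch} and Horn~\cite{Horn} showed that the diagonals are the vectors majorized by the eigenvalues. Sums of projections lead to a special case of this question, because decomposing a positive operator $A$ into projections amounts to giving $A\oplus0$ a block diagonal equal to the identity. Kaftal, Ng and Zhang~\cite{KNZ} used this to describe strong sums of projections in factors of types ${\rm I}$ and ${\rm III}$. Cao, Fang and Yao~\cite{CFY} completed the type ${\rm II}$ case by showing that a self-adjoint operator of trace zero has a zero block diagonal. In type ${\rm II}_1$ factors finitely many blocks suffice~\cite{CFY2,WFY}. In these results the prescribed diagonal is a scalar.

General diagonals in $\B(\mathcal H)$ have been studied by Kadison~\cite{Kad}, Kaftal and Weiss~\cite{KW}, Loreaux and Weiss~\cite{LW}, M\"uller and Tomilov~\cite{MT}, and Bownik and Jasper~\cite{BJ1,BJ2}. The remaining ``kernel problem'' for compact operators was solved in~\cite{BJ3}; see also~\cite[Part III]{Zhao}. For type ${\rm II}_1$ factors, Arveson and Kadison~\cite{AK} asked whether majorization describes the diagonals of the \emph{norm closure} of a unitary orbit. After partial results in~\cite{AM1,BR,DFHS}, Ravichandran~\cite{Rav} answered this affirmatively. For type ${\rm II}_\infty$ factors, Argerami and Massey~\cite{AM2} described the closure of the set of diagonals in the measure topology, and~\cite{Rav} treats trace class operators and closures. To our knowledge, the diagonals of the unitary orbit itself have not been described in either type. We describe them for every bounded self-adjoint operator.

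Throughout, $\M$ is a countably decomposable type ${\rm II}$ factor with a faithful normal semifinite trace $\tau$. We fix a diffuse abelian von Neumann subalgebra $\A$ on which $\tau$ is semifinite, for example a masa generated by finite projections. The trace preserving conditional expectation onto $\A$ is $\E$. A self-adjoint operator $S$ has spectral projections $\chi_S(B)$ and distribution $\nu_S(B)=\tau(\chi_S(B))$. We write $x_+=\max(x,0)$, and $\delta_x$ is the point mass at $x$.

Call a pair $(\mu,\nu)$ of finite compactly supported measures on $\R$ \emph{balanced} if they have the same mass and first moment. Its \emph{potential} is
\[
\Delta(t)=\int(x-t)_+\,d(\nu-\mu)(x)=\int(t-x)_+\,d(\nu-\mu)(x),
\]
and we write $\mu\prec\nu$ if $\Delta\geq0$. This is the usual majorization. For possibly infinite measures, we write $\mu\prec\nu$ if there are countably many finite pairs $\mu_k\prec\nu_k$ with $\mu=\sum\mu_k$ and $\nu=\sum\nu_k$. Such a family is a \emph{scheme}. Its potential $\Delta=\sum\Delta_k$ is lower semicontinuous with values in $[0,\infty]$, and the closed set $Z=\{\Delta=0\}$ is its \emph{contact set}.

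For a closed set $Z$, let $Z_0$ be $Z$ with the endpoints of the components of $\R\setminus Z$ deleted. We say that $S$ and $D$ are \emph{conjugate over} a Borel set $B$ if some $V\in\M$ satisfies $V^*V=\chi_S(B)$, $VV^*=\chi_D(B)$ and $VSV^*=D\chi_D(B)$. Our main theorem is as follows.

\begin{thm}\label{T:main}
For self-adjoint $S\in\M$ and $D\in\A$, the following are equivalent.
\begin{enumerate}
\item $\E(USU^*)=D$ for some unitary $U\in\M$.
\item There are a unitary $U\in\M$ and countably many projections $E_n\in\A$ with $\sum E_n=I$ and $E_nUSU^*E_n=DE_n$ for all $n$.
\item There is a scheme for $(\nu_D,\nu_S)$, with contact set $Z$, such that $S$ and $D$ are conjugate over $Z_0$.
\item There is a closed set $Z$ with bounded complement such that $S$ and $D$ are conjugate over $Z_0$ and
\[
\nu_S=\nu_D|_Z+\sum_\Omega\nu_\Omega,
\]
where $\Omega$ runs over the components of $\R\setminus Z$ and each pair $(\nu_D|_\Omega,\nu_\Omega)$ is elementary on $\Omega$.
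\end{enumerate}
\end{thm}

Elementary pairs are given by explicit inequalities in Definition~\ref{D:elem}. The measure $\nu_\Omega$ is $\nu_S|_\Omega$ plus point masses at the ends of $\Omega$. In type ${\rm II}_1$ the set $Z$ is determined by $S$ and $D$; see Theorem~\ref{T:II1}. Conjugacy over $Z_0$ is the only condition that is not visible in the distributions, and it is automatic if $S$ or $D$ is diagonalizable. In particular, Kadison's integer obstruction~\cite{Kad} has no counterpart here. The equivalence of (1) and (2) extends the block diagonals of~\cite{CFY} from scalars to all diagonals.

Several ingredients have earlier sources. Rotations in $2\times2$ blocks and maximal partial solutions also appear in~\cite{Rav}. The new point in our use of them is a reserve that keeps majorization strict through a transfinite construction, so that we never leave the unitary orbit. The use of $\Delta$ and of the excesses $\sigma_\pm$ below follows~\cite{BJ1,BJ2}. The divergence condition in Definition~\ref{D:elem} comes from~\cite{Kad,MT}, and the condition at the endpoints is modeled on~\cite{LW}. Lemmas~\ref{L:components} and~\ref{L:window} adapt the irreducible components and the shadows of Beiglb\"ock and Juillet~\cite{BeJ} to infinite measures.

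The paper is arranged as follows. Section 2 solves the problem in a finite corner under strict majorization. Section 3 passes from schemes to block diagonals. Section 4 treats type ${\rm II}_1$ factors, and Section 5 treats type ${\rm II}_\infty$ factors and finishes the proof of Theorem~\ref{T:main}. Section 6 gives applications, including weighted strong sums of projections. For background on von Neumann algebras see~\cite{Tak}.

\section{Exact compressions in finite corners}

For a self-adjoint $S\in P\M P$, the spectrum and the distribution are computed in $P\M P$. If $Q\in\A$ is a projection and $D\in\A Q$ is self-adjoint, we write $D\lhd S$ when there are countably many partial isometries $W_n\in\M$ with
\[
E_n=W_n^*W_n\in\A,\qquad\sum E_n=Q,\qquad\sum W_nW_n^*=P,\qquad W_n^*SW_n=DE_n.
\]
For $P=Q=I$ this is condition (2) of Theorem~\ref{T:main}, with $U=\sum W_n^*$. The relation can be checked block by block. If $P=\sum P_k$ and $Q=\sum Q_k$ with $Q_k\in\A$, then
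\begin{equation}\label{E:glue}
DQ_k\lhd P_kSP_k\ \text{ for all }k\quad\Longrightarrow\quad D\lhd S.
\end{equation}
The projections $P_k$ need not commute with $S$.

The potential of a balanced pair has compact support, is Lipschitz with constant $\mu(\R)$, and satisfies $\Delta''=\nu-\mu$ as distributions. Call the pair \emph{strict} if $\mu\neq0$ and $\Delta>0$ on a compact interval that carries $\mu$. On either side of this interval $\Delta$ is nonnegative and monotone. So $\mu\prec\nu$, and $\{\Delta>0\}$ is an open interval.

\begin{thm}\label{T:strict}
Let $P\in\M$ and $Q\in\A$ be finite projections, and let $S\in P\M P$ and $D\in\A Q$ be self-adjoint. If $(\nu_D,\nu_S)$ is strict, then $D\lhd S$.
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{L:rotation}
Let $u<d<v$. The following holds for all sufficiently small $\eta>0$. If $S_1,S_2,D$ are self-adjoint elements of a von Neumann algebra $\N$, within $\eta$ of the scalars $u,v,d$ respectively, then there is a unitary $U\in M_2(\N)$ such that $U^*(S_1\oplus S_2)U$ has $(1,1)$ entry $D$ and $(2,2)$ entry within $5\eta$ of $u+v-d$.
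\end{lem}

\begin{proof}
Put $\theta=(d-u)/(v-u)$. For self-adjoint $h$ in the ball $\|h-\theta\|\leq\frac12\min(\theta,1-\theta)$, let
\[
U=\begin{pmatrix}(1-h)^{1/2}&-h^{1/2}\\ h^{1/2}&(1-h)^{1/2}\end{pmatrix}.
\]
The $(1,1)$ entry is $u+(v-u)h+R(h)$, where
\[
R(h)=(1-h)^{1/2}(S_1-u)(1-h)^{1/2}+h^{1/2}(S_2-v)h^{1/2}.
\]
By their power series, both square roots are Lipschitz on the ball, with constants depending only on $\theta$. Hence $\|R(h)\|\leq2\eta$ and $R$ has Lipschitz constant $O(\eta)$. For small $\eta$, the map $h\mapsto(D-u-R(h))/(v-u)$ is a contraction of the ball into itself. At its fixed point the $(1,1)$ entry is $D$, and $(v-u)\|h-\theta\|\leq3\eta$. The $(2,2)$ entry is within $2\eta$ of $v-(v-u)h$, hence within $5\eta$ of $u+v-d$.
\end{proof}

\begin{lem}\label{L:reserve}
Under the hypotheses of Theorem~\ref{T:strict}, for every $\kappa>0$ there are projections $Q_0\in\A Q$ and $P_0\leq P$ such that $\tau(Q_0)\leq\kappa$, the pair $(\nu_{DQ_0},\nu_{P_0SP_0})$ is strict, and $D(Q-Q_0)\lhd(P-P_0)S(P-P_0)$.
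\end{lem}

\begin{proof}
Let $\Delta$ be the potential. Choose compact intervals $J\supseteq\sigma(D)$ and $J'$, with $J$ in the interior of $J'$ and $\Delta>0$ on $J'$. Choose a nonzero projection $Q_0\in\A Q$ with $\tau(Q_0)\leq\kappa$. Let $\rho$ be the measure on the two endpoints of $J'$ for which $(\nu_{DQ_0},\rho)$ is balanced, and let $g$ be the potential of this pair. Then $g$ is positive on $J$, zero off $J'$, and at most $\tau(Q_0)|J'|$. Taking $Q_0$ small, we may assume $g\leq\Delta$. Put $\eps=\min_Jg/(2\tau(Q))$.

Consider families of nonzero partial isometries $W_n$ with orthogonal initial projections $E_n\in\A(Q-Q_0)$, orthogonal final projections under $P$, and $W_n^*SW_n=DE_n$. For such a family put
\[
e=\sum E_n,\qquad f=\sum W_nW_n^*,\qquad S'=(P-f)S(P-f),\qquad D'=D(Q-e).
\]
The pair $(\nu_{D'},\nu_{S'})$ is balanced; let $\Delta_1$ be its potential. Call the family \emph{good} if
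\begin{equation}\label{E:good}
\Delta_1\geq g-\eps\tau(e)\quad\text{on }\R.
\end{equation}
The empty family is good. Since $X\mapsto\tau(X_+)$ is continuous in the trace norm, the union of a chain of good families is good. Fix a maximal good family. By \eqref{E:good}, $\Delta_1>0$ on $J$. It suffices to show that $e=Q-Q_0$, for then we can take $P_0=P-f$.

Suppose that $Q_1=Q-Q_0-e\neq0$, and put $D_1=DQ_1$. If $d\in\sigma(D_1)$, then $\Delta_1(d)>0$, so $\sigma(S')$ has points $u<d<v$. Given such points, take $\eta\leq\eps/16$ as in Lemma~\ref{L:rotation}, with $\eta<(v-u)/2$. For every small $s>0$ there are projections $E\in\A Q_1$ and $P_1,P_2\leq P-f$, all of trace $s$, such that $P_1,P_2$ commute with $S'$ and the operators $DE$, $S'P_1$, $S'P_2$ are within $\eta$ of $d,u,v$. Here we use that $\A$ is diffuse and that $S'$ lies in a diffuse abelian algebra.

Identify $(P_1+P_2)\M(P_1+P_2)$ with $M_2(E\M E)$. Lemma~\ref{L:rotation} gives $W$ with $W^*W=E$, $WW^*\leq P_1+P_2$ and $W^*SW=DE$. Adding $W$ to the family replaces the summands $S'P_1$ and $S'P_2$ of $S'$ by one summand within $5\eta$ of $u+v-d$. So it lowers $\Delta_1$ by at most $s(T+8\eta)$, where
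\[
T(t)=(u-t)_++(v-t)_+-(d-t)_+-(u+v-d-t)_+.
\]
This function vanishes off $[u,v]$, and $0\leq T(t)\leq\min(t-u,v-t,d-u,v-d)$ on $[u,v]$. Put $k=\Delta_1-g+\eps\tau(e)\geq0$. The enlarged family is good provided that
\begin{equation}\label{E:cost}
sT\leq k+\eps s/2.
\end{equation}
There are three cases.

Case 1. Some $d\in\sigma(D_1)$ is not in $\sigma(S')$. Let $(u,v)$ be the gap of $\sigma(S')$ containing $d$. On this gap $k''=-\nu_{D_1}-\rho$, so $k$ is concave and not affine. Hence $k(t)\geq c\min(t-u,v-t)$ on $[u,v]$ for some $c>0$, and \eqref{E:cost} holds for $s\leq c$.

Case 2. Some $d\in\sigma(D_1)$ is a limit point of $\sigma(S')$. Choose $u,v$ with $\min(d-u,v-d)\leq\eps/2$. Then \eqref{E:cost} holds.

Case 3. Every $d\in\sigma(D_1)$ is an isolated point of $\sigma(S')$. Then any such $d$ is an eigenvalue of both operators. Add a partial isometry from a small nonzero projection in $\A\chi_{D_1}(\{d\})$ into $\chi_{S'}(\{d\})$. This does not change $\Delta_1$.

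Each case contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strict}]
Apply Lemma~\ref{L:reserve} repeatedly to the remaining pair, with $\kappa=1/n$ at the $n$th step. The remaining projections decrease to zero, and \eqref{E:glue} applies.
\end{proof}

\section{From schemes to block diagonals}

From now on, a measure is a compactly supported Borel measure on $\R$ that is a countable sum of finite measures. Every $\nu_S$ is of this kind: write $I=\sum R_i$ with finite projections $R_i$, and use the measures $\tau(R_i\chi_S(\cdot))$. To remove a finite measure from an infinite one means to remove it from the terms of such a sum.

We use Strassen's theorem~\cite{Str}. If $\mu\prec\nu$ are finite, there is a Borel family of probability measures $\pi_x$, with barycenters $x$, such that $\nu=\int\pi_x\,d\mu(x)$. The potential is then $\int\Delta_x\,d\mu(x)$, where $\Delta_x$ is the potential of $(\delta_x,\pi_x)$. Note that $\Delta_x(t)>0$ exactly when $\pi_x$ charges both open sides of $t$.

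\begin{lem}\label{L:refine}
\begin{enumerate}
\item If $\sum\rho_i=\sum\sigma_k$ with all terms finite, there are measures $c_{ik}$ with $\sum_kc_{ik}=\rho_i$ and $\sum_ic_{ik}=\sigma_k$.
\item If $\mu\prec\mu'$ and $\mu'\prec\nu$ by schemes with potentials $\Delta_1$ and $\Delta_2$, then $\mu\prec\nu$ by a scheme with potential $\Delta_1+\Delta_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take densities with respect to one finite measure, and let $r_i$ and $s_k$ be the partial sums of the two sequences of densities, with $r_0=s_0=0$. Their limits in $[0,\infty]$ agree almost everywhere. Give $c_{ik}$ the density $|[r_{i-1},r_i]\cap[s_{k-1},s_k]|$.

(2) Let the schemes be $(\mu_i,\rho_i)$ and $(\sigma_k,\nu_k)$, and let $\pi^k_x$ be Strassen families for the second. With $c_{ik}$ from (1), use the pairs $\bigl(\mu_i,\sum_k\int\pi^k_x\,dc_{ik}(x)\bigr)$.
\end{proof}

\begin{lem}\label{L:components}
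Suppose that $\mu\prec\nu$ by a scheme with potential $\Delta$ and contact set $Z$. Then $\nu=\mu|_Z+\sum_\Omega\nu_\Omega$, where $\Omega$ runs over the components of $\R\setminus Z$, the measure $\nu_\Omega$ is carried by $\overline\Omega$, and $\mu|_\Omega\prec\nu_\Omega$ by a scheme with potential $\Delta1_\Omega$. In particular, $\mu$ and $\nu$ agree on $Z_0$ and give the same mass to its complement.
\end{lem}

\begin{proof}
Take a Strassen family for each pair of the scheme. For almost every $x$, the continuous function $\Delta_x$ vanishes on a countable dense subset of $Z$, hence on $Z$. So $\pi_x=\delta_x$ if $x\in Z$, and $\pi_x$ is carried by $\overline\Omega$ if $x\in\Omega$. Integrate over $Z$ and over each $\Omega$, and sum over the pairs.
\end{proof}

\begin{thm}\label{T:scheme}
Let $S\in P\M P$ and $D\in\A Q$ be self-adjoint. Let $\B$ be a masa of $P\M P$ on which $\tau$ is semifinite, and let $S_0$ be the trace preserving conditional expectation of $S$ onto $\B$. Suppose that $\nu_D\prec\nu_{S_0}$ by a scheme with contact set $Z$, and that $\nu_D|_Z$ is carried by a countable set. Then $D\lhd S$.
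\end{thm}

We need two more lemmas. The second is a form of the purification theorem of Dvoretzky, Wald and Wolfowitz~\cite{DWW}, and we prove it by the extreme point method of Lindenstrauss~\cite{Lin}.

\begin{lem}\label{L:strictscheme}
Suppose that $\mu\prec\nu$ by a scheme with contact set $Z$, and that $\mu|_Z$ is carried by a countable set. Then there is a scheme for $(\mu,\nu)$ in which every pair is strict or has the form $(m\delta_x,m\delta_x)$.
\end{lem}

\begin{proof}
Take a Strassen family for each pair. The set where $\Delta_x(x)>0$ is a countable disjoint union of Borel sets, each of which, for some $n$, lies in an interval of length $1/n$ and satisfies $\Delta_x(x)>1/n$ at its points. Since $\Delta_x$ is $1$-Lipschitz, each of these sets of positive measure gives a strict pair. Where $\Delta_x(x)=0$ we have $\pi_x=\delta_x$. Thus $(\mu,\nu)$ is a sum of strict pairs, with potentials $\Delta_k$, and a pair $(\kappa,\kappa)$.

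The measure $\kappa|_Z$ is a countable sum of finite point masses. The set $\R\setminus Z$ is the union of the open intervals $\{\Delta_k>0\}$. So the rest of $\kappa$ is a countable sum of finite measures $\kappa_l$, each carried by a compact subset of one of these intervals. Cut each strict pair into countably many positive multiples of itself, and add each $(\kappa_l,\kappa_l)$ to its own multiple of the corresponding pair. This does not change the potential of that multiple, so the result is strict.
\end{proof}

\begin{lem}\label{L:pure}
Let $F$ be a bounded real function on a nonatomic $\sigma$-finite measure space $(X,m)$, with distribution $\sum\mu_k$. Suppose that $\mu_k$ is finite and carried by a Borel set $B_k$, and let $\mathcal F_k$ be a finite set of continuous real functions containing $1$. Then $X$ has a partition into sets $X_k$ with $F\in B_k$ almost everywhere on $X_k$ and
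\[
\int_{X_k}\phi(F)\,dm=\int\phi\,d\mu_k\qquad(\phi\in\mathcal F_k).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{L:refine}(1) we may assume that $m$ is finite. Consider the sequences $(f_k)$ of nonnegative functions such that $\sum f_k\leq1$, $f_k=0$ off $F^{-1}(B_k)$, and $\int f_k\phi(F)\,dm=\int\phi\,d\mu_k$ for $\phi\in\mathcal F_k$. They form a convex set, compact in the product of the weak$^*$ topologies. It is nonempty, since it contains the densities of the $\mu_k$ with respect to their sum, composed with $F$. Taking $\phi=1$ shows that $\sum f_k=1$ for all its members.

Let $(f_k)$ be an extreme point. If it does not consist of indicator functions, then for some $k\neq l$ and $\eps>0$ the set $\{f_k\geq\eps,\,f_l\geq\eps\}$ has positive measure. Since $m$ is nonatomic, this set supports a nonzero real $h$ with $|h|\leq\eps$ that is orthogonal to $\phi(F)$ for all $\phi\in\mathcal F_k\cup\mathcal F_l$. The perturbations $f_k\pm h$, $f_l\mp h$ contradict extremality.
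\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:scheme}]
Take a scheme $(\mu_k,\nu_k)$ as in Lemma~\ref{L:strictscheme}. For a strict pair, let $J_k$ be a compact interval that carries $\mu_k$ and on which $\Delta_k>0$. By the Lipschitz bound, there is a finite set $G_k\subseteq J_k$ with this property: a balanced pair of mass $\mu_k(\R)$ whose potential is at least $\Delta_k$ on $G_k$ has positive potential on $J_k$. For a pair of point masses at $x$, put $J_k=G_k=\{x\}$.

Apply Lemma~\ref{L:pure} to $D\in\A Q$ with $B_k=J_k$, and to $S_0\in\B$ with $B_k=\R$. In both cases use the functions $1$, $x$ and $(x-t)_+$ for $t\in G_k$. We obtain partitions $Q=\sum Q_k$ in $\A$ and $P=\sum P_k$ in $\B$. We have $\tau(P_kS)=\tau(P_kS_0)$, and testing against $P_k\chi_{S_0}(t,\infty)\in\B$ gives
\[
\tau\bigl((P_k(S-t)P_k)_+\bigr)\geq\tau\bigl(P_k(S_0-t)_+\bigr).
\]
So the distributions of $DQ_k$ and $P_kSP_k$ form a strict pair whenever $(\mu_k,\nu_k)$ is strict. For a pair of point masses at $x$, we have $DQ_k=xQ_k$, and either $P_kSP_k=xP_k$ or the two distributions again form a strict pair. In every case $DQ_k\lhd P_kSP_k$, by Theorem~\ref{T:strict} or trivially. Now use \eqref{E:glue}.
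\end{proof}

\section{Type ${\rm II}_1$ case}

The first lemma holds in both types. Applied to $T=USU^*$, it proves (1)$\Rightarrow$(3) in Theorem~\ref{T:main}.

\begin{lem}\label{L:necessary}
Let $T\in\M$ be self-adjoint and $D=\E(T)$. Then there is a scheme for $(\nu_D,\nu_T)$ whose contact set $Z$ satisfies $\chi_T(Z_0)=\chi_D(Z_0)$ and $T\chi_D(Z_0)=D\chi_D(Z_0)$.
\end{lem}

\begin{proof}
For a finite projection $Q\in\A$, the measures $\tau(Q\chi_D(\cdot))$ and $\tau(Q\chi_T(\cdot))$ form a balanced pair. With $R=\chi_D(t,\infty)$ we have $\tau(Q(D-t)_+)=\tau(QR(T-t))$. So the potential is
\[
\Delta_Q(t)=\tau\bigl(Q(I-R)(T-t)_+\bigr)+\tau\bigl(QR(t-T)_+\bigr)\geq0.
\]
A partition of $I$ into finite projections of $\A$ therefore gives a scheme. Its potential $\Delta$ dominates every $\Delta_Q$.

Let $Q\leq\chi_D(Z)$. Then $\Delta_Q$ vanishes on $Z$ and is convex on each component of $\R\setminus Z$, so $\Delta_Q=0$. The two measures are equal, and hence
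\[
\tau(Q(T-D)^2Q)=\tau(QT^2)-\tau(QD^2)=0.
\]
It follows that $T\chi_D(Z)=D\chi_D(Z)$. Next let $Q\leq\chi_D(a,b)$ for a component $(a,b)$. Then $\Delta_Q(a)=\Delta_Q(b)=0$ gives $Q\leq\chi_T[a,b]$. So $\chi_T(Z_0)\leq\chi_D(Z)$. As $\chi_D(Z)$ reduces $T$, and $T=D$ on its range, we get $\chi_T(Z_0)=\chi_D(Z_0)$.
\end{proof}

\begin{thm}\label{T:II1}
Let $\M$ be of type ${\rm II}_1$, and let $S\in\M$ and $D\in\A$ be self-adjoint. Put $\Delta(t)=\tau((S-t)_+)-\tau((D-t)_+)$ and $Z=\{\Delta=0\}$. Conditions {\rm(1)} and {\rm(2)} of Theorem~\ref{T:main} are each equivalent to the following: $\tau(S)=\tau(D)$, $\Delta\geq0$, and $S$ and $D$ are conjugate over $Z_0$.
\end{thm}

\begin{proof}
Condition (2) implies (1) because $\E$ is a normal $\A$-bimodule map. By Lemma~\ref{L:necessary}, (1) implies the stated condition. Assume that condition. Conjugacy gives the relation $\lhd$ between the parts of $D$ and $S$ over $Z_0$. The parts over $\R\setminus Z_0$ form a balanced pair with the same potential $\Delta$, and $Z\setminus Z_0$ is countable. Apply Theorem~\ref{T:scheme} to them, with a masa containing that part of $S$, and use \eqref{E:glue}.
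\end{proof}

\noindent{\bf Remark:}\, If $\nu_S=\nu_D$ in Theorem~\ref{T:II1}, then $Z_0=\R$ and the condition says that $D$ is unitarily equivalent to $S$. So the distributions alone cannot decide the problem.

\section{Type ${\rm II}_\infty$ case}

A point is \emph{essential} for a measure if all its neighborhoods have infinite mass. For $\alpha<\beta$ and $t\in[\alpha,\beta]$, put
\[
B(\mu)=\int_{(\alpha,\beta)}(x-\alpha)(\beta-x)\,d\mu,\qquad
G(t,x)=\frac{(\min(t,x)-\alpha)(\beta-\max(t,x))}{\beta-\alpha},
\]
with $G(t,x)=0$ for $x\notin[\alpha,\beta]$. This is the Green function of the interval. So the potential of a finite balanced pair satisfies, for $\alpha<t<\beta$,
\begin{equation}\label{E:green}
\Delta(t)=\frac{(\beta-t)\Delta(\alpha)+(t-\alpha)\Delta(\beta)}{\beta-\alpha}+\int G(t,x)\,d\mu(x)-\int G(t,x)\,d\nu(x).
\end{equation}

\begin{defn}\label{D:elem}
Let $\mu$ be carried by a bounded interval $(a,b)$ and $\nu$ by $[a,b]$. If both are finite, the pair is \emph{elementary on $(a,b)$} when it is balanced and its potential is positive on $(a,b)$.

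Suppose that both are infinite. Let $\alpha\leq\beta$ be the smallest and largest essential points of $\nu$. Put
\[
\Delta(t)=\begin{cases}\int(x-t)_+\,d\nu-\int(x-t)_+\,d\mu,&t>\beta,\\[2pt]\int(t-x)_+\,d\nu-\int(t-x)_+\,d\mu,&t<\alpha,\end{cases}
\]
and let $\sigma_+=\liminf_{t\downarrow\beta}\Delta(t)$ and $\sigma_-=\liminf_{t\uparrow\alpha}\Delta(t)$. The pair is \emph{elementary on $(a,b)$} when there are $y_\pm\in[0,\infty]$ for which the following hold.
\begin{itemize}
\item[(E1)] $\Delta>0$ on $(a,\alpha)\cup(\beta,b)$.
\item[(E2)] $y_+\leq\sigma_+$, with equality if $\int(x-\beta)_+\,d\mu<\infty$, and $y_+>0$ exactly when $a<\beta<b$. Likewise $y_-\leq\sigma_-$, with equality if $\int(\alpha-x)_+\,d\mu<\infty$, and $y_->0$ exactly when $a<\alpha<b$.
\item[(E3)] Put $\Delta(\alpha)=y_-$ and $\Delta(\beta)=y_+$. One of the following holds.
\begin{itemize}
\item[(i)] $\alpha=\beta$ and $y_+=y_-$.
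\item[(ii)] $\alpha<\beta$, both are essential for $\mu$, the numbers $y_\pm$, $B(\mu)$, $B(\nu)$ are finite, and the function $\Delta$ defined by \eqref{E:green} is positive on $(\alpha,\beta)$.
\item[(iii)] $\alpha<\beta$, and either $B(\mu)=\infty$, or $\sigma_+=\infty$ and $\beta$ is essential for $\mu$, or $\sigma_-=\infty$ and $\alpha$ is essential for $\mu$.
\end{itemize}
\item[(E4)] In cases (i) and (ii), $\liminf_{t\downarrow0}\Delta(a+t)/t\geq\nu(\{a\})$ if $\alpha=a$, and $\liminf_{t\downarrow0}\Delta(b-t)/t\geq\nu(\{b\})$ if $\beta=b$.
\end{itemize}
\end{defn}

\begin{lem}\label{L:elemnec}
Let $\mu$ be carried by $(a,b)$ and $\nu$ by $[a,b]$. If $\mu\prec\nu$ by a scheme whose potential is positive on $(a,b)$, then $(\mu,\nu)$ is elementary on $(a,b)$.
\end{lem}

\begin{proof}
The two masses agree, and the finite case is clear. In the infinite case, the potential $\Delta=\sum\Delta_k$ of the scheme vanishes off $(a,b)$. Off $[\alpha,\beta]$ it is given by the formula in Definition~\ref{D:elem}, because the integrals against $\nu$ are finite. This proves (E1). Put $y_-=\Delta(\alpha)$ and $y_+=\Delta(\beta)$. Lower semicontinuity gives $y_\pm\leq\sigma_\pm$, and monotone convergence gives equality in the integrable cases. This proves (E2).

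If $\alpha=\beta$, then (i) holds. Suppose that $\alpha<\beta$ and (iii) fails. Then $B(\mu)<\infty$, so $\mu$ has no essential points other than $\alpha$ and $\beta$. It has at least one, say $\beta$. Hence $y_+\leq\sigma_+<\infty$. If $\alpha$ were not essential for $\mu$, then $\int(\beta-x)_+\,d\mu<\infty$, and so
\[
y_+=\int(\beta-x)_+\,d\nu-\int(\beta-x)_+\,d\mu=\infty.
\]
Thus $\alpha$ is essential for $\mu$, and $y_-\leq\sigma_-<\infty$. Write \eqref{E:green} for each pair of the scheme, move the last term to the left, and sum. This shows that $B(\nu)<\infty$ and that $\Delta$ satisfies \eqref{E:green}. So (ii) holds.

Finally, $\Delta_k(a+t)/t\to\nu_k(\{a\})$ as $t\downarrow0$, because $\mu_k(\{a\})=0$. Fatou's lemma gives (E4) at $a$, and $b$ is treated in the same way.
\end{proof}

\begin{thm}\label{T:elem}
Let $S\in P\M P$ and $D\in\A Q$ be self-adjoint. If $(\nu_D,\nu_S)$ is elementary on $(a,b)$, then $D\lhd S$.
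\end{thm}

We prove this by constructing schemes, for which we need four lemmas. Call $(\mu,\nu,\Delta)$ \emph{admissible} if there is a nonempty finite set $F$ with the following properties.
\begin{itemize}
\item[(A1)] $\mu$ is carried by $(a,b)$, $\nu$ is carried by $[a,b]$, and $F$ is the set of essential points of each.
\item[(A2)] $\Delta:\R\to[0,\infty]$ is positive exactly on $(a,b)$. Off $F$ it is finite and continuous, and $\Delta''=\nu-\mu$.
\item[(A3)] At $\gamma\in F$, both one-sided lower limits of $\Delta$ are at least $\Delta(\gamma)$. If $|x-\gamma|$ is $\mu$-integrable near $\gamma$ on one side, then $\Delta$ tends to $\Delta(\gamma)$ from that side.
\item[(A4)] The inequalities in (E4) hold at those of $a,b$ that lie in $F$.
\end{itemize}
An elementary pair of type (i) or (ii) gives an admissible triple with $F=\{\alpha,\beta\}$. In type (ii), property (A3) on the inner sides follows from \eqref{E:green} by dominated convergence, since $G(t,x)\leq G(x,x)$. Note that the function $\Delta$ of an admissible triple has a positive lower bound on each compact subset of $(a,b)$.

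\begin{lem}\label{L:atoms}
If $(\mu,\nu,\Delta)$ is admissible, there is an admissible triple $(\mu',\nu',\Delta_1)$ with the same $F$, such that $\mu\prec\mu'$, $\nu'\prec\nu$, and $\mu'$ and $\nu'$ have infinite atoms at every point of $F\cap(a,b)$.
\end{lem}

\begin{proof}
We treat the points $\gamma\in F\cap(a,b)$ in turn. Let $r_n>0$, with $\sum r_n$ small.

Remove from $\mu$ measures of mass one, the $n$th carried by $[\gamma,\gamma+r_n]$ or by $[\gamma-r_n,\gamma]$. Replace each by the measure on $\{\gamma,\gamma+2r_n\}$ or on $\{\gamma-2r_n,\gamma\}$ with the same mass and barycenter. At least half of its mass goes to $\gamma$. The potentials of these replacements sum to a continuous function, supported near $\gamma$ and at most $2\sum r_n$. So this function is at most $\Delta/2$, and we subtract it from $\Delta$.

For $\nu$, we may assume by symmetry that we can remove measures $\nu_n$ of mass one carried by $[\gamma,\gamma+r_n]$. There is a nonzero finite $\rho\leq\nu$, carried by $[a,\gamma)$, with
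\begin{equation}\label{E:rho}
\int(t-x)_+\,d\rho(x)\leq C\Delta(t)\qquad(t\leq\gamma)
\end{equation}
for some constant $C$. Indeed, if $\nu((a,\gamma))>0$, take $\rho$ with compact support in $(a,\gamma)$. Otherwise $\Delta$ is concave and positive on $(a,\gamma)$, so $\Delta(t)\geq c(t-a)$ on $[a,\gamma]$ with $c>0$. In that case $\nu(\{a\})>0$, by (A1) if $a\in F$ and by (A2) if not, and we take $\rho$ at $a$.

Choose $s_n=O(r_n)$ so that $\nu_n+s_n\rho$ has barycenter $\gamma$, and replace this measure by the equal mass at $\gamma$. The potential of this replacement is $s_n\int(t-x)_+\,d\rho$ for $t\leq\gamma$ and $\int(x-t)_+\,d\nu_n\leq r_n$ for $t\geq\gamma$. If $\sum r_n$ is small, then $\sum s_n\leq1$ and the potentials sum to a continuous function at most $\Delta/2$. We subtract it from $\Delta$.

Properties (A1)--(A3) are preserved, since the subtracted functions are continuous and the integrability of $|x-\gamma|$ is unchanged. These functions vanish near $a$ and $b$, except when $\rho$ sits at an endpoint. If that endpoint is in $F$, then $\nu$ has an infinite atom there and the lower limit in (A4) is infinite. So (A4) is preserved as well.
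\end{proof}

\begin{lem}\label{L:window}
Let $\Omega\neq\R$ be an open interval. Let $\nu$ be a measure on $\overline\Omega$, locally finite on $\Omega$, for which each finite endpoint of $\Omega$ is essential. Let $c\in\Omega$ and $m>0$. Suppose that $h\geq0$ is continuous on $\Omega$, satisfies $h''\leq\nu-m\delta_c$, and vanishes for large $|t|$ if $\Omega$ is unbounded. Then there is a finite $\rho\leq\nu$ with $m\delta_c\prec\rho$, and the potential of this pair is at most $h$ on $\Omega$ and zero off $\Omega$.
\end{lem}

\begin{proof}
Call $\rho\leq\nu$ a \emph{window} if it has mass $m$ and agrees with $\nu$ on $(u,v)$, where $[u,v]$ is the convex hull of its support. Start with the mass $m$ nearest to $c$ on the left. Slide this window, in the quantile parametrization of $\nu$, until it is the mass $m$ nearest to $c$ on the right. The barycenter moves continuously from a value at most $c$ to a value at least $c$.

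This is possible unless $\nu$ has mass less than $m$ on one side of $c$. That side is then unbounded, say the right side, and we stop at the rightmost window $\rho$. Its left end satisfies $u\leq c$. Integrating the inequality for $h''$ twice from $+\infty$ gives
\[
0\leq h(t)\leq\int(x-t)_+\,d\rho-m(c-t)_+\qquad(t>u).
\]
Letting $t\downarrow u$ shows that its barycenter is again at least $c$.

So some window $\rho$ has barycenter $c$. The potential $\Delta_\rho$ of $(m\delta_c,\rho)$ vanishes off $(u,v)$. On $(u,v)$ the function $h-\Delta_\rho$ is concave, with nonnegative lower limits at both ends. Hence $\Delta_\rho\leq h$.
\end{proof}

\begin{lem}\label{L:admissible}
If $(\mu,\nu,\Delta)$ is admissible, then $\mu\prec\nu$ by a scheme whose potential is positive on $(a,b)\setminus F$.
\end{lem}

\begin{proof}
By Lemmas~\ref{L:atoms} and~\ref{L:refine}(2), we may assume that $\mu$ and $\nu$ have infinite atoms at the points of $F\cap(a,b)$. Call a finite pair $\mu_0\prec\nu_0$, with potential $\Delta_0$, \emph{removable} if $\mu_0\leq\mu$, $\nu_0\leq\nu$ and $\Delta_0\leq\Delta$. We make two claims.
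\begin{itemize}
\item[(a)] For every compact interval $K$ disjoint from $F$, there is a removable pair with $\mu_0\geq\mu/4$, $\nu_0\geq\nu/4$ and $\Delta_0\geq\Delta/4$ on $K$.
\item[(b)] If $a\in F$, there is a removable pair with $\nu_0(\{a\})\geq\min(1,\nu(\{a\}))/4$. The same holds at $b$.
\end{itemize}

It is enough to obtain these lower bounds for $\mu_1$, $\nu_1$ and $\Delta_1$, where $\mu_1\leq\mu$ and $\nu_1\leq\nu$ are finite, $\omega$ is a finite sum of finite point masses in $(a,b)\setminus F$, and $\mu_1\prec\nu_1+\omega$ has potential $\Delta_1\leq\Delta$. Indeed, $h=\Delta-\Delta_1$ is then nonnegative and satisfies $h''\leq\nu-\nu_1-\omega$ off $F$. Apply Lemma~\ref{L:window} to the atoms of $\omega$ one after another, each in its component of $\R\setminus F$. Each time, subtract the window from the measure and its potential from $h$. The finite endpoints of a component are essential for the restriction of $\nu$ to its closure, because of the infinite atoms. Replacing $\omega$ by the sum of the windows gives a removable pair.

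For (b), assume $\nu(\{a\})>0$ and put $m=\min(1,\nu(\{a\}))/2$. By (A4), $\Delta(a+t)\geq mt$ for $0\leq t\leq2r$ if $r$ is small. Take $\mu_1\leq\mu$ of mass $m$ carried by $(a,a+r]$. Let $\nu_1+\omega$ be the measure on $\{a,a+2r\}$ with the same mass and barycenter, with $\nu_1$ its part at $a$. Then $\nu_1$ has mass between $m/2$ and $m$, and $\Delta_1\leq\Delta$.

For (a), we construct a continuous compactly supported function $0\leq\Delta_1\leq\Delta$ whose second derivative has the form $\nu_1+\omega-\mu_1$. We may assume that the component of $\R\setminus F$ containing $K=[r_-,r_+]$ meets $(a,b)$. Enlarge $K$ inside this component so that $r_\pm$ are not atoms of $\mu+\nu$. On $K$ put $\Delta_1=\Delta/4$, $\mu_1=\mu/4$ and $\nu_1=\nu/4$. We describe the extension to the right; the left is symmetric.

If the component is unbounded on the right, take $r_+>b$ and extend by zero. Otherwise let $\gamma\in F$ be its right end, and take $r_+\in(a,\gamma)$. For $r_+\leq t<\gamma$ put
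\[
g(t)=\Delta(t)-\int_{(r_+,t)}(t-x)\,d(\mu+\nu)(x).
\]
Then $g\leq\Delta$, $g''=-2\mu$, and $g$ agrees with $\Delta$ to first order at $r_+$. If $g$ has a zero, continue $\Delta_1$ as $g/4$ up to the first zero and as $0$ after it. This uses a finite part of $\mu/2$, and the convex corner at the zero is put into $\omega$.

Suppose that $g>0$ on $[r_+,\gamma)$. Then $\gamma-x$ is $\mu$-integrable on $(r_+,\gamma)$. So $g$ has a finite limit $y\geq0$ at $\gamma$, and $y\leq\Delta(\gamma)$ by (A3). If $\gamma=b$, then $\Delta(\gamma)=0$ and $\mu((r_+,\gamma))>0$ would give $y<0$. Hence $\gamma\in(a,b)$ and $\Delta(\gamma)>0$.

Follow $g/4$ up to a point $r<\gamma$, and then follow its tangent line up to $\gamma$. Since $g$ is concave with a finite limit, this line is nonnegative on $[r,\gamma]$ and tends to $y/4$ uniformly there as $r\uparrow\gamma$. By (A3), for $r$ close to $\gamma$ its values lie below the infimum of $\Delta$ on a fixed neighborhood of $\gamma$. From $\gamma$, descend linearly to zero, so steeply that the corner at $\gamma$ is concave and the descent stays in that neighborhood and meets no other point of $F$. The infinite atom of $\mu$ supplies the corner at $\gamma$, and the final convex corner is put into $\omega$. If the value at $\gamma$ is already zero, there is no descent, and the infinite atom of $\nu$ supplies the corner. This proves (a).

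If $(\mu_0,\nu_0)$ is removable, then $(\mu-\mu_0/2,\nu-\nu_0/2,\Delta-\Delta_0/2)$ is admissible and has the same infinite atoms. Properties (A1)--(A3) are clear, and (A4) holds because $\Delta_0(a+t)/t\to\nu_0(\{a\})$, and likewise at $b$. Cover $\R\setminus F$ by countably many compact intervals disjoint from $F$. Remove half of a pair from (a) or (b) at each step, treating each of these intervals, and each of $a,b$ that lies in $F$, infinitely often. The removed pairs exhaust $\mu$ and $\nu$ off $F\cap(a,b)$, and their potentials have positive sum on $(a,b)\setminus F$. Adding infinitely many pairs $(\delta_\gamma,\delta_\gamma)$ for each $\gamma\in F\cap(a,b)$ completes the scheme.
\end{proof}

\begin{lem}\label{L:free}
If $(\mu,\nu)$ is elementary of type {\rm(iii)}, then $\mu\prec\nu$ by a scheme whose potential is positive on $(a,b)\setminus\{\alpha,\beta\}$.
\end{lem}

\begin{proof}
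Every scheme has potential $\Delta$ off $[\alpha,\beta]$, so positivity there follows from (E1). By Lemma~\ref{L:refine}(2), we may replace $\mu$ by $\mu'\succ\mu$ and $\nu$ by $\nu'\prec\nu$ in the course of the proof.

Step 1. We arrange that $B(\mu)=\infty$. If this fails, we may assume that $\sigma_+=\infty$ and $\beta$ is essential for $\mu$. Choose $r_n\downarrow0$ with $4r_1<\min(\beta-\alpha,b-\beta)$ and $\Delta\geq2n$ on $(\beta,\beta+2r_n)$. For each $n$, remove from $\mu$ a measure of mass $1/r_n$ carried by $[\beta-r_n,\beta+r_n]$, and replace it by the measure on $\{\beta\pm2r_n\}$ with the same mass and barycenter. The potential of this replacement is at most $1$ and vanishes off $(\beta-2r_n,\beta+2r_n)$. So $\Delta$ loses at most half its value on $(\beta,b)$. The $n$th new atom at $\beta-2r_n$ has mass at least $1/(4r_n)$ and contributes at least $(\beta-\alpha)/4$ to $B(\mu)$.

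Step 2. We dispose of $\mu$ off $(\alpha,\beta)$. Put $\Delta(\alpha)=\sigma_-$, $\Delta(\beta)=\sigma_+$, and $\Delta=\infty$ on $(\alpha,\beta)$. This function is lower semicontinuous, and it is positive on $(a,b)$ by (E1) and (E2). The construction for $\nu$ in the proof of Lemma~\ref{L:atoms} applies at those of $\alpha,\beta$ that lie in $(a,b)$. Its concavity argument is needed only on $(a,\alpha)$ and $(\beta,b)$, since \eqref{E:rho} is trivial where $\Delta=\infty$. So we may assume that $\nu$ has infinite atoms at these points, while $\alpha$ and $\beta$ remain its extreme essential points and (E1) still holds.

Suppose that $\beta<b$. Cut $(\beta,b)$ into a locally finite family of short intervals, and move the mass of $\mu$ in each interval to its endpoints, preserving the barycenter. If the intervals are short enough, $\Delta$ stays nonnegative on $(\beta,\infty)$. Now $\mu$ is atomic there. Remove its atoms one at a time, each with a window from Lemma~\ref{L:window} for $\Omega=(\beta,\infty)$. Match any atom of $\mu$ at $\beta$ with mass of $\nu$ at $\beta$. By setting aside part of the infinite atom beforehand, we keep an infinite atom of $\nu$ at $\beta$. Do the same at $\alpha$ if $\alpha>a$.

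Step 3. Now $\mu$ is carried by $(\alpha,\beta)$, $B(\mu)=\infty$, and $\alpha,\beta$ are essential for $\nu$. These properties survive the removal of finite measures. Write $\mu=\sum\mu^i$ and $\nu=\sum\nu^i$ with finite terms, each $\mu^i$ having compact support in $(\alpha,\beta)$.

At stage $n$, let $\rho$ be what is left of $\nu^n$, and let $\mu_0$ be what is left of $\mu^1+\dots+\mu^N$, where $N\geq n$. Take $N$ so large that $B(\mu_0)>(\beta-\alpha)^2\rho(\R)$ and the numbers $s_\pm$ that balance the pair
\[
(\mu_0,\ \rho+s_-\delta_\alpha+s_+\delta_\beta)
\]
are positive. This is possible because $\int(x-\alpha)\,d\mu_0$ and $\int(\beta-x)\,d\mu_0$ are at least $B(\mu_0)/(\beta-\alpha)$. The potential of this pair is nonnegative at $\alpha$ and $\beta$. For $t,x\in[\alpha,\beta]$ we have
\[
G(t,t)\,\frac{(x-\alpha)(\beta-x)}{(\beta-\alpha)^2}\leq G(t,x)\leq G(t,t).
\]
So by \eqref{E:green} the potential is positive on $(\alpha,\beta)$.

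Let $J_n\subseteq(\alpha,\beta)$ be a compact interval that carries $\mu_0$ and contains all points of $(\alpha,\beta)$ at distance at least $1/n$ from its ends. Replace $\delta_\alpha$ and $\delta_\beta$ by probability measures $\rho_\mp$ concentrated very near $\alpha$ and $\beta$, such that $(s_\pm+1)\rho_\pm$ are still available in $\nu$ after $\rho$ is removed. Adjust $s_\pm$ slightly to restore the balance. The potential stays positive on $J_n$, so the pair is strict. Remove it. These pairs exhaust $\mu$ and $\nu$, and their potentials have positive sum on $(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:elem}]
In the finite case and in types (i) and (ii), $\nu_S$ is locally finite off at most two points. So $P$ is a sum of finite projections commuting with $S$, and $S$ lies in a masa $\B$ of $P\M P$ on which $\tau$ is semifinite. Apply Theorem~\ref{T:scheme}, using the pair itself in the finite case and Lemma~\ref{L:admissible} otherwise.

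In type (iii), cut $(\alpha,\beta)$ into intervals $I_n$, with closures in $(\alpha,\beta)$, that accumulate only at $\alpha$ and $\beta$. Cut each $\chi_S(I_n)$ into finite projections. Choose a masa $\B$, with $\tau$ semifinite on it, that contains these projections and the part of $S$ over $\R\setminus(\alpha,\beta)$. The expectation $S_0$ of $S$ onto $\B$ agrees with $S$ on that part, and its restriction to $\chi_S(I_n)$ has spectrum in $\overline{I_n}$. So $\nu_{S_0}=\nu_S$ off $(\alpha,\beta)$, and $\alpha,\beta$ are essential for $\nu_{S_0}$. Hence $(\nu_D,\nu_{S_0})$ is also elementary of type (iii). Apply Lemma~\ref{L:free} and Theorem~\ref{T:scheme}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We have seen that (2)$\Rightarrow$(1)$\Rightarrow$(3). Lemmas~\ref{L:components} and~\ref{L:elemnec} give (3)$\Rightarrow$(4). Assume (4). For each $c\in Z\setminus Z_0$, split $\chi_S(\{c\})$ into a projection of trace $\nu_D(\{c\})$ and projections of traces $\nu_\Omega(\{c\})$, one for each component $\Omega$ adjacent to $c$. This writes $S$ as the direct sum of its part over $Z_0$, of scalar parts equivalent to the operators $D\chi_D(\{c\})$, and of operators $S_\Omega$ with distributions $\nu_\Omega$. Theorem~\ref{T:elem} gives $D\chi_D(\Omega)\lhd S_\Omega$, and the other parts are conjugate to the corresponding parts of $D$. So (2) follows from \eqref{E:glue}.
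\end{proof}

\section{Doubly stochastic maps and weighted sums of projections}

If $S$ may be replaced by any operator with the same distribution, the conjugacy condition disappears. What remains is the exact analogue of the doubly stochastic form of the Schur--Horn theorem.

\begin{cor}\label{C:stochastic}
For self-adjoint $S\in\M$ and $D\in\A$, the following are equivalent.
\begin{enumerate}
\item $D=\E(T)$ for some self-adjoint $T\in\M$ with $\nu_T=\nu_S$.
\item $D=\Phi(S)$ for some normal unital positive trace preserving map $\Phi:W^*(S)\to\M$.
\item $\nu_D\prec\nu_S$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1)$\Rightarrow$(2), put $\Phi(f(S))=\E(f(T))$. Assume (2), and let $Q\in\A$ be a finite projection. Then
\[
\tau(Q(D-t)_+)=\tau\bigl(Q\chi_D(t,\infty)\Phi(S-t)\bigr)\leq\tau\bigl(Q\Phi((S-t)_+)\bigr).
\]
So $\tau(Q\chi_D(\cdot))\prec\tau(Q\Phi(\chi_S(\cdot)))$, and summing over a partition of $I$ gives (3). Assume (3), and take a scheme with contact set $Z$. By Lemma~\ref{L:components}, there is a partial isometry $V$ from $\chi_S(\R\setminus Z_0)$ onto $\chi_D(\R\setminus Z_0)$, and $T=D\chi_D(Z_0)+VSV^*$ has distribution $\nu_S$. Theorem~\ref{T:main} applies to $T$ and $D$.
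\end{proof}

In type ${\rm II}_1$, the operators $T$ in (1) form the norm closure of the unitary orbit of $S$~\cite{AK}, so this case of the corollary is the theorem of~\cite{Rav}. The next corollary is the type ${\rm II}_\infty$ form of the kernel problem. Its last condition is the analogue of the approximate $p$-majorization of~\cite{LW}, and here it is sufficient.

\begin{cor}
Let $\M$ be of type ${\rm II}_\infty$. Let $S\in\M$ and $D\in\A$ be positive, with $D$ injective, $\|D\|\leq\|S\|$, and $\nu_S((t,\infty))<\infty$ for all $t>0$. Suppose that $\Delta(t)=\tau((S-t)_+)-\tau((D-t)_+)$ is positive for $0<t<\|S\|$. Then $\E(USU^*)=D$ for some unitary $U\in\M$ if and only if
\[
\tau(D)=\tau(S)\qquad\text{and}\qquad\liminf_{t\downarrow0}\frac{\Delta(t)}t\geq\tau(\chi_S(\{0\})).
\]
\end{cor}

\begin{proof}
Necessity follows from Lemma~\ref{L:necessary} and the last paragraph of the proof of Lemma~\ref{L:elemnec}. For sufficiency, put $b=\|S\|$ and $Z=\R\setminus(0,b)$. Positivity of $\Delta$ near $b$ gives $\nu_D(\{b\})\leq\nu_S(\{b\})$. After $\nu_D(\{b\})\delta_b$ is removed from both measures, the pair is elementary of type (i) with $y_\pm=0$. So condition (4) of Theorem~\ref{T:main} holds.
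\end{proof}

Finally we return to sums of projections. The passage between sums and block diagonals is that of~\cite[Proposition 3.1]{KNZ}.

\begin{cor}\label{C:sums}
Let $A\in\M$ be positive, and let $\mu\neq0$ be a bounded-support measure carried by a countable subset of $(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item There are projections $P_n\in\M$ and numbers $c_n>0$ with $A=\sum c_nP_n$ in the strong operator topology and $\sum\tau(P_n)\delta_{c_n}=\mu$.
\item $\mu\prec\nu_A|_{(0,\infty)}+\kappa\delta_0$ for some $\kappa\in[0,\infty]$.
\end{enumerate}
\end{cor}

\begin{proof}
Regard $\M$ as a corner of $\M\,\overline\otimes\,\B(\ell^2)$. Assume (1). Choose $V_n$ with $V_n^*V_n=P_n$ and with orthogonal final projections $E_n$. The series $X=\sum c_n^{1/2}V_n$ converges strongly, $X^*X=A$, and $T=XX^*$ satisfies $E_nTE_n=c_nE_n$. In the corner of $\sum E_n$, the distribution of $T$ is $\nu_A|_{(0,\infty)}+\kappa\delta_0$ for some $\kappa$. Cut each $E_n$ into finite projections $e$. The pairs $(\tau(e)\delta_{c_n},\tau(e\chi_T(\cdot)))$ form a scheme, which proves (2).

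Assume (2). Let $P$ be the sum of the range projection of $A$ and an orthogonal projection of trace $\kappa$. In the corner of $P$, choose $D$ with $\nu_D=\mu$, inside a masa on which the trace is semifinite. Since $\mu$ is atomic, Lemma~\ref{L:components} shows that $A$ and $D$ are conjugate over $Z_0$ for any scheme. By Theorem~\ref{T:main}, $D\lhd A$. Refining the projections $E_n=W_n^*W_n$, we may assume that $W_n^*AW_n=c_nE_n$. Then $P_n=c_n^{-1}A^{1/2}W_nW_n^*A^{1/2}$ is a projection in $\M$ equivalent to $E_n$, and $\sum c_nP_n=A$.
\end{proof}

\noindent{\bf Remark:}\, Let $R_A$ be the range projection of $A$, and suppose that $\tau((A-I)_+)\geq\tau((R_A-A)_+)$. We can choose $\kappa$ so that $\nu=\nu_A|_{(0,\infty)}+\kappa\delta_0$ satisfies $\int(x-1)_+\,d\nu=\int(1-x)_+\,d\nu$. Then $\nu$ is a countable sum of finite measures with barycenter $1$, so $\nu(\R)\delta_1\prec\nu$. Corollary~\ref{C:sums} shows that $A$ is a strong sum of projections. This is the main theorem of~\cite{CFY} for countably decomposable factors.

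\end{document}
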